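\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand\kbar{\overline{k}}
\newcommand\Sbar{\overline{S}}
\newcommand\OO{\mathcal{O}}
\newcommand\TT{\mathcal{T}}
\newcommand\UU{\mathcal{U}}
\newcommand\FF{\mathcal{F}}
\newcommand\LL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cW{\mathcal{W}}
\newcommand\cB{\mathcal{B}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
\newcommand\Alt[1]{{\textstyle\bigwedge^{#1}}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

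\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universal torsors over Hilbert schemes of cubic surfaces]
{$G$-torsors and rationality of universal torsors\\ over Hilbert schemes of cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $S$ be a smooth cubic surface with a rational point over a field $k$ of
  characteristic $0$. We prove that every universal torsor with a rational
  point over the Hilbert scheme of $n$ points on $S$ is $k$-rational if
  $n \ge 4$, and stably $k$-rational if $n=3$. This answers the rationality
  question of Colliot-Th\'el\`ene and Sansuc for these Hilbert schemes, and it
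  gives a rational parametrization of the effective $0$-cycles in each rational
  equivalence class of degree at least $3$. The proof uses the lines on a
  variety of reductions of the $\mathbf{E}_6$-torsor of Friedman and Morgan.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

It has been known since Clebsch that a smooth cubic surface over $\CC$ can be
parametrized birationally by two variables. Over a field $k$ that is not
algebraically closed, this usually fails even if the surface has rational
points. The reason lies in the Galois action on its $27$ lines.

Colliot-Th\'el\`ene and Sansuc introduced universal torsors in order to remove
this obstruction. They asked whether a universal torsor over a geometrically
rational surface is $k$-rational as soon as it has a $k$-point
\cite[\S 2.8]{CTS87}. Over a number field, this would parametrize all rational
points of the surface by finitely many rational varieties. Tschinkel and Zhang
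recently showed that the answer is positive for del Pezzo surfaces of degree
$4$ \cite{TZ}. By work of Scavia, Tschinkel and Zhang, it is negative in
degrees $1$ and $2$ \cite{STZ}, and it is also negative for geometrically
rational threefolds \cite[Remarque~2.8.18]{CTS87}. For cubic surfaces, the
question is open.

Friedman and Morgan extended the structure group of the universal torsor over a
cubic surface to a reductive group $G$ of type $\mathbf{E}_6$ \cite{FM}.
Derenthal and Hoffmann proved that the resulting $G$-torsor is defined over $k$
only if the universal torsor is \cite{DH}. So the larger group does not help
with the existence of torsors. We show here that it does help with their
rationality: it allows us to answer the question of Colliot-Th\'el\`ene and
Sansuc for the Hilbert schemes of points on a cubic surface, with no
restriction on the Galois action.

\medskip

More precisely, let $S$ be a smooth cubic surface over a field $k$ of
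characteristic $0$. Let $S^{[n]}$ be the Hilbert scheme of its subschemes of
length $n$. This is a smooth projective variety of dimension $2n$, birational
to the symmetric power $\Sym^n S$. It is geometrically rational. With
$\Lambda := \Pic \Sbar$, we have
\begin{equation}\label{eq:Pic}
  \Pic \Sbar^{[n]} \cong \Lambda \oplus \ZZ
\end{equation}
as Galois modules for $n \ge 2$ \cite{Fog}. In particular, $S^{[n]}$ is not
stably $k$-rational if $H^1(k,\Lambda) \ne 0$.

A universal torsor over $S^{[n]}$ is a torsor under the torus with character
lattice \eqref{eq:Pic} whose type, in the sense of \cite{CTS87}, is the
identity. It has dimension $2n+8$. Each $k$-point of $S^{[n]}$ lifts to a
$k$-point of a universal torsor, which is unique up to isomorphism. Our main
result is:

\begin{thm}
  Let $S$ be a smooth cubic surface over a field $k$ of characteristic $0$ with
  $S(k) \ne \emptyset$. Let $\UU$ be a universal torsor over $S^{[n]}$ with
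  $\UU(k) \ne \emptyset$.
  \begin{itemize}
  \item[(i)] If $n \ge 4$, then $\UU$ is $k$-rational.
  \item[(ii)] If $n=3$, then $\UU \times \Aff^1$ is $k$-rational.
  \end{itemize}
\end{thm}

If $n$ is prime to $3$, then $\UU(k) \ne \emptyset$ already implies
$S(k) \ne \emptyset$ by \cite{AS}. We do not settle the cases $n=1$ and $n=2$.
Up to stable birational equivalence, both amount to the original question for
$S$, since the third point on a secant makes $S^{[2]}$ birational to
$S \times \PP^2$.

The theorem yields an analogue of Abel's theorem for cubic surfaces. On a
curve, the effective divisors in a given class are the points of a projective
space. On $S$, the subschemes of length $n \ge 3$ in a given rational
equivalence class are the images of the $k$-points of one $k$-rational variety.
In particular, $R$-equivalence on $S^{[n]}(k)$ is the same as rational
equivalence on $S$. If $k$ is a number field, then finitely many rational
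varieties parametrize all points of degree $n$ on $S$; see
Corollary~\ref{cor:abel}.

The essential case is $n=4$, which is Theorem~\ref{thm:four} below. The
$G$-torsor defines an $11$-dimensional variety in $\PP^{26}$, whose points are
reductions of its structure group to a parabolic subgroup. A tetrahedron
inscribed in $S$, together with a point of the torsor above it, determines a
line on this variety. We project from a tangent space. The image is an
intersection of four quadrics in $\PP^{14}$, which we identify in terms of a
Pfaffian representation of $S$ (Proposition~\ref{prop:pfaffian}). The
projection is not birational on points, but it turns out to be birational on
lines (Proposition~\ref{prop:injective}). The lines on the four quadrics are
easily parametrized.

The idea of applying a tangential projection to this problem is due to
Tschinkel and Zhang, who project the torsor itself \cite{TZ}. Embeddings of
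universal torsors into cones over $G/P$ were found in \cite{Der,SS07}, and
coordinatewise products of their points were studied by Serganova and
Skorobogatov \cite{SS10}; Proposition~\ref{prop:cartan} is a variant of their
results. For Pfaffian representations obtained from points on $S$, see
\cite{Bea,AS}. We compare different values of $n$ by means of linear systems on
curves, a method that goes back to Coray and was used for similar purposes in
\cite{CT20,Por}.

The paper is organized as follows. In Section~\ref{sec:torsors}, we describe
the torsors over $S^{[n]}$ and reduce to $n=4$. In
Section~\ref{sec:reductions}, we study the variety of reductions in the split
case, and in Section~\ref{sec:lines} the lines on it. In
Section~\ref{sec:pfaffian}, we compute the tangential projection. In
Section~\ref{sec:proof}, we return to the ground field and prove the main
results.

\section{Torsors}\label{sec:torsors}

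Let $S=\{F=0\} \subset \PP(U)$, where $U$ is a $k$-vector space of dimension
$4$ with a fixed isomorphism $\Alt{4}U = k$. Let $H \in \Lambda$ be the
hyperplane class, and let $\LL$ be the set of lines on $\Sbar$. Let $T$ be the
torus with character lattice $\Lambda$. Since the lines generate $\Lambda$, it
is a subtorus of the permutation torus $\Gm^\LL$. It contains the scalars.

\begin{definition}
  For $Z_0 \in S^{[n]}(k)$, let $\TT(Z_0)$ be the $T$-torsor over $S^{[n]}$
  that is trivial over $Z_0$ and whose type sends the class of a curve to the
  class of the divisor of subschemes meeting that curve.
\end{definition}

This torsor exists and is unique by \cite[(2.0.2)]{CTS87}. By \eqref{eq:Pic},
the universal torsor with a $k$-point above $Z_0$ is a $\Gm$-torsor over
$\TT(Z_0)$. Hence it is birational to $\TT(Z_0) \times \Aff^1$.

Suppose that $Z_0$ is disjoint from the lines. Over the open set of all $Z$
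disjoint from the lines, the local description of torsors
\cite[\S 2.3]{CTS87} identifies $\TT(Z_0)$ with
\begin{equation}\label{eq:local}
  \{(Z,x) \in S^{[n]} \times \Gm^\LL \mid
  x^{\dv f} = f(Z)/f(Z_0) \text{ for all } f\},
\end{equation}
where $f$ runs through the rational functions on $\Sbar$ whose divisor is
supported on the lines.

For the rest of this section, we assume $S(k) \ne \emptyset$. Then $S$ is
$k$-unirational \cite{Kol02} and has a universal torsor. For each field
$K \supset k$, evaluating this torsor on $0$-cycles gives a homomorphism
\begin{equation*}
  \Phi: \CH_0(S_K) \to H^1(K,T)
\end{equation*}
by \cite[Proposition~12]{CTS77}. The trace of this torsor along the universal
subscheme \cite[Expos\'e~XVII, \S 6.3]{SGA4} is a $T$-torsor over $S^{[n]}$ of
the same type as $\TT(Z_0)$. Therefore, the fiber of $\TT(Z_0)$ over
$Z \in S^{[n]}(K)$ has the class $\Phi([Z]-[Z_0])$. In particular, $\TT(Z_0)$
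depends only on the rational equivalence class of $Z_0$.

\begin{lemma}\label{lem:dense}
  For every $Z_0 \in S^{[n]}(k)$, the points $Z \in S^{[n]}(k)$ that are
  rationally equivalent to $Z_0$ on $S$ are Zariski dense.
\end{lemma}

\begin{proof}
  Let $\psi: \Aff^2 \dashrightarrow S$ be dominant. We write $p \circ q$ for the
  third point of $S$ on the line through $p$ and $q$. Let $p$ be a closed point
  with residue field $k'$. The rational map
  \begin{equation*}
    \Aff^4_{k'} \dashrightarrow S_{k'}, \quad
    (u,u') \mapsto (p \circ \psi(u)) \circ \psi(u')
  \end{equation*}
  is dominant. Its values at $k'$-points are rationally equivalent to $p$
  because $\psi(u)$ and $\psi(u')$ are rationally equivalent. Weil restriction
  gives a dominant map from an affine space over $k$ to $\Sym^{[k':k]}S$ whose
  values at $k$-points are rationally equivalent to $p$. We apply this
  independently to each summand of the cycle $[Z_0]$.
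\end{proof}

\begin{proposition}\label{prop:step}
  Let $n \ge 3$. For every $Z' \in S^{[n+1]}(k)$, there is a
  $Z \in S^{[n]}(k)$ such that $\TT(Z')$ is birational to
  $\TT(Z) \times \PP^2$. Conversely, for every $Z$ there is such a $Z'$.
\end{proposition}

\begin{proof}
  We first construct a point $p \in S(k)$ and a linear system $\mathfrak d$ of
  dimension $n+1$ over $k$ whose generic member is geometrically integral, has
  geometric genus $g \le n$, and contains $p$ as a smooth point.

  The curves in $|dH|$ have arithmetic genus $g_d=3d(d-1)/2+1$, and
  $\dim|dH|=g_{d+1}-1$. Let $r \in \{0,1,2\}$ and $d \ge \max(2,r+1)$. Consider
  the curves in $|dH|$ that are singular at $r$ general $k$-points. They
  include the sums of the $r$ tangent plane sections and an arbitrary member of
  $|(d-r)H|$. Since $d>r$, we may also use a general quadric cone in place of
  any one of the tangent planes. Hence this system has no fixed component and
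  is not composed with a pencil. By Bertini's theorem, its general member is
  geometrically integral, of geometric genus at most $g_d-r$. We impose a
  general point $p \in S(k)$ and pass to a general subsystem. This gives
  $\mathfrak d$ whenever
  \begin{equation*}
    g_d-r \le n \le g_{d+1}-3-3r.
  \end{equation*}
  For $d=2$, these intervals cover $3 \le n \le 7$. For $d \ge 3$, they cover
  $g_d-2 \le n \le g_{d+1}-3$. As $g_3=10$, every $n \ge 3$ occurs.

  Let $\Gamma$ be the normalization of the generic member of $\mathfrak d$. Let
  $I_m$ be a $k$-variety with the same function field as $\Sym^m\Gamma$. General
  points impose independent conditions on $\mathfrak d$, so $I_{n+1}$ is
  birational to $S^{[n+1]}$, and $I_n$ to $S^{[n]} \times \PP^1$. Since
  $\Gamma$ has the rational point $p$, the Abel map makes $\Sym^m\Gamma$
  birational to $\Pic^m_\Gamma \times \PP^{m-g}$ for $m \ge g$. Adding $p$
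  identifies $\Pic^n_\Gamma$ with $\Pic^{n+1}_\Gamma$. We obtain a birational
  map
  \begin{equation*}
    S^{[n+1]} \dashrightarrow S^{[n]} \times \PP^2, \quad Z' \mapsto (Z,u),
  \end{equation*}
  such that $[Z']=[Z]+[p]$ in $\CH_0(S_K)$ for all $K$-points of a dense open
  subset.

  By Lemma~\ref{lem:dense}, we may assume that the given $Z'$ or $Z$ belongs to
  such a pair of $k$-points. Then the generic fibers of $\TT(Z')$ and
  $\TT(Z) \times \PP^2$ have the same class, by the formula in terms of $\Phi$.
\end{proof}

\section{Reductions of the $G$-torsor}\label{sec:reductions}

In this section, $k$ is algebraically closed. Let $V:=k^\LL$. We write $xx'$
for the coordinatewise product in $V$. For each of the $45$ triangles
$\tau \subset \LL$, we put $x^\tau:=\prod_{\ell \in \tau}x_\ell$.

Let $Y$ be the universal torsor over $S$. For each line $\ell$, we choose a
function $y \mapsto y_\ell$ on $Y$ whose divisor is the preimage of $\ell$. This
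gives a $T$-equivariant map $Y \to V$, by which we regard points of $Y$ as
vectors. Other choices only rescale the coordinates in what follows. Each
$y \in Y$ determines a vector $s \in U$ representing its image in $S$, and
$y^\tau=h_\tau(s)$ for a linear form $h_\tau \in U^*$ defining the plane of
$\tau$.

For each line $\ell$, the five forms $h_\tau$ with $\tau \ni \ell$ are pairwise
independent elements of the two-dimensional space $\ell^\perp \subset U^*$. The
cubes of five pairwise independent vectors $g_j$ in a plane satisfy exactly one
linear relation, namely Lagrange's identity
\begin{equation}\label{eq:lagrange}
  \sum_j \frac{g_j^3}{\prod_{i \ne j}\det(g_j,g_i)}=0.
\end{equation}

We will use the presentations of $S$ as a blow-up of $\PP^2$ in six points,
represented by $p_1,\dots,p_6 \in k^3$. Put $[ijm]:=\det(p_i,p_j,p_m)$ and
$l_{ij}(\zeta):=\det(p_i,p_j,\zeta)$. Let $q_i(\zeta)$ define the conic through
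the $p_j$ with $j \ne i$. The lines are the exceptional curves $E_i$ and the
strict transforms $L_{ij}$ and $Q_i$. A dense open subset of $Y$ is given by
\begin{equation}\label{eq:cox}
  y_{E_i}=u_i, \qquad y_{L_{ij}}=\frac{l_{ij}(\zeta)}{u_iu_j} \quad (i<j),
  \qquad y_{Q_i}=\frac{q_i(\zeta)}{\prod_{j \ne i}u_j}.
\end{equation}

Recall that the simply connected group of type $\mathbf{E}_6$ preserves
Cartan's cubic form
\begin{equation}\label{eq:cartan}
  \Pf(\omega)+\sum_{i<j}\omega_{ij}(u_iw_j-u_jw_i)
\end{equation}
on $\Alt{2}k^6 \oplus k^6 \oplus k^6$. The singular locus of this form is the
cone over the closed orbit $G/P$. Its monomials correspond to the triangles if
we attach $\omega_{ij},u_i,w_i$ to $L_{ij},E_i,Q_i$.

\begin{proposition}\label{prop:cartan}
  There is a cubic form $N(x)=\sum_\tau \epsilon_\tau x^\tau$ on $V$, obtained
  from \eqref{eq:cartan} by rescaling the coordinates, such that
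  \begin{equation}\label{eq:cubes}
    \sum_{\tau \ni \ell}\epsilon_\tau h_\tau^3=0 \quad \text{for all } \ell \in \LL.
  \end{equation}
\end{proposition}

\begin{proof}
  Consider the skew-symmetric matrix
  $\omega_{ij}:=l_{ij}^3/\prod_{m \ne i,j}[ijm]$. By \eqref{eq:lagrange} for the
  linear forms vanishing at $p_i$, its kernel contains $e:=(1,\dots,1)$.

  The pencil of conics through $p_1,\dots,p_4$ contains $q_5$, $q_6$ and
  \begin{equation*}
    g_1=l_{12}l_{34}, \quad g_2=l_{13}l_{42}, \quad g_3=l_{14}l_{23},
    \quad \text{with } g_1+g_2+g_3=0.
  \end{equation*}
  On this pencil, $\det(g,q_6)$ is proportional to $g(p_5)$, and $\det(g,q_5)$
  to $g(p_6)$. Hence \eqref{eq:lagrange} shows that
  \begin{equation*}
    \omega_{12}\omega_{34}+\omega_{13}\omega_{42}+\omega_{14}\omega_{23}
    =\frac{1}{[123][124][134][234]}\sum_{j=1}^3\frac{g_j^3}{g_j(p_5)g_j(p_6)}
  \end{equation*}
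  is a linear combination of $q_5^3$ and $q_6^3$ with nonzero coefficients. In
  the same way, all the derivatives
  $\omega^\#_{ij}:=\partial\Pf/\partial\omega_{ij}$ have the form
  $\alpha_{ij}q_i^3-\alpha_{ji}q_j^3$ with $\alpha_{ij} \ne 0$.

  Thus $\omega$ has rank $4$, and $\omega^\#$ generates the second exterior
  power of its kernel. Since this kernel contains $e$, we have
  $\omega^\#_{ij}+\omega^\#_{jm}+\omega^\#_{mi}=0$. Evaluating at $p_i$ shows
  that $\alpha_{ij}=\alpha_i$ is independent of $j$. With
  $w_i:=\alpha_iq_i^3$, we get $\omega^\#_{ij}=w_i-w_j$, so $e$ and $w$ span the
  kernel of $\omega$. This means that $(\omega,e,w)$ is a singular point of
  \eqref{eq:cartan}.

  After rescaling the coordinates, we obtain a form $N$ that is singular at
  $y^3$ for all $y$ as in \eqref{eq:cox} with $u=e$. By $T$-equivariance, this
  holds for all $y \in Y$, which gives \eqref{eq:cubes}.
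\end{proof}

For $s \in U$, we put
\begin{equation*}
  N_s(x):=\sum_\tau \epsilon_\tau h_\tau(s)x^\tau.
\end{equation*}
If $s$ comes from $y \in Y$, then $N_s(x)=N(yx)$. Let $N_s(\_\,,\_\,,\_)$ be the
third derivative of $N_s$. For $x,x' \in V$, we define
$x \times x' \in U^* \otimes V^*$ by $(s,x'') \mapsto N_s(x,x',x'')$. Its
coordinate $(x \times x')_\ell \in U^*$ lies in $\ell^\perp$.

\begin{definition}
  Let $X \subset V$ be the subscheme defined by the quadratic equations
  $x \times x=0$. Let $X^1 \subset X$ be the open subscheme where at most one
  coordinate vanishes. For $z \in X$, let
  $T_zX:=\{x \in V \mid z \times x=0\}$ be the tangent space.
\end{definition}

\begin{remark}
  The vector bundle $\bigoplus_\ell \OO_S(\ell)$ is associated with the
  $G$-torsor of \cite{FM,DH} via a representation of dimension $27$. Its space
  of sections is $V$, and $X$ consists of the sections with values in the cone
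  over $G/P$. A section in $X^1$ vanishes nowhere, and hence reduces the
  structure group to $P$.
\end{remark}

By \eqref{eq:cubes} and a dimension count, $(x \times x)_\ell=0$ holds if and
only if there is a quadratic form $q_{x,\ell}$ on $\ell^\perp$ with
\begin{equation}\label{eq:conic}
  x_mx_{m'}=q_{x,\ell}(h_\tau)
  \quad \text{for all triangles } \tau=\{\ell,m,m'\}.
\end{equation}
For $y \in Y$, the product $y_my_{m'}$ is a linear function of $h_\tau$.
Therefore, $yy' \in X$ for all $y,y' \in Y$. Clearly $X$ is $T$-invariant.

\begin{lemma}\label{lem:chart}
  For $x \in X$, there is a unique quadratic form $J=J(x)$ on $(k^3)^*$ with
  $J(l_{ij})=x_{E_i}x_{E_j}x_{L_{ij}}$ for all $i<j$. The functions $x_{E_i}$
  and $J$ identify the open subscheme of $X$ where all $x_{E_i} \ne 0$ with
  $\Gm^6 \times \Aff^6$. In this chart, the products $yy'$ are dense in the
  hypersurface $\det J=0$.
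\end{lemma}

\begin{proof}
  Condition \eqref{eq:conic} for $\ell=Q_i$ says that the numbers
  $x_{E_j}x_{L_{ij}}$ with $j \ne i$ are the values at the $l_{ij}$ of a
  quadratic form on $p_i^\perp$. After multiplication by $x_{E_i}$, these six
  forms glue to a section of $\OO(2)$ on a union of six lines in the dual plane
  with only nodes as singularities. This section extends uniquely to the plane,
  which gives $J$.

  On our open subscheme, the $x_{E_i}$ and $J$ determine the $x_{L_{ij}}$. They
  also determine the $x_{Q_i}$, by \eqref{eq:conic} for $\ell=L_{ij}$. So they
  define a closed immersion into $\Gm^6 \times \Aff^6$. It sends a product
  $yy'$ of points \eqref{eq:cox} to the form $J(l)=l(\zeta)l(\zeta')$.

  It remains to prove surjectivity. Viewing $q_i$ and $J$ as symmetric matrices,
  we put $R_i(J):=2\tr((q_iJ)^2)-\tr(q_iJ)^2$. This equals
  $q_i(\zeta)q_i(\zeta')$ for $J$ as above. For arbitrary $J$ and
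  $x_{E_i} \ne 0$, we define
  \begin{equation}\label{eq:chart}
    x_{L_{ij}}:=\frac{J(l_{ij})}{x_{E_i}x_{E_j}}, \qquad
    x_{Q_i}:=\frac{R_i(J)}{\prod_{j \ne i}x_{E_j}}.
  \end{equation}
  For $\ell=Q_i$ and $\ell=L_{ij}$, the equation $(x \times x)_\ell=0$ has
  degree at most $2$ in $J$. It holds on the irreducible cubic $\det J=0$, and
  hence everywhere. Each triangle has class $H$, so
  \begin{equation*}
    \sum_\ell (\ell \cdot D)\,x_\ell\,(x \times x)_\ell=0
    \quad \text{if } D \cdot H=0.
  \end{equation*}
  Taking $D=E_i-E_j$, we see that the linear form $x_{E_i}(x \times x)_{E_i}$
  is independent of $i$. It vanishes on the skew lines $E_1$ and $E_2$, so it
  is zero.
\end{proof}

\begin{cor}\label{cor:factorial}
  The variety $X^1$ is smooth and irreducible of dimension $12$. Both $X^1$ and
  $X^1 \times X^1$ have trivial Picard group and only constant units. The
  canonical bundle of $\PP(X^1):=X^1/\Gm \subset \PP(V)$ is $\OO(-6)$.
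\end{cor}

\begin{proof}
  The $72$ presentations of $S$ as a blow-up give charts that cover $X^1$. In
  each chart, the functions \eqref{eq:chart} define distinct prime divisors, as
  one sees by restricting to the forms $l(\zeta)l(\zeta')$ with $\zeta'$ fixed
  and general. So the complement of $X^1$ in the chart has codimension at least
  $2$. Each line is $L_{12}$ in some presentation, so each $x_\ell$ defines a
  prime divisor on $X^1$. Thus $X^1$ differs from $\Gm^6 \times \Aff^6$ in
  codimension $1$ only by the six prime divisors $\dv x_{E_i}$. This proves the
  first two assertions.

  Hence $X^1$ has a nowhere vanishing $12$-form, unique up to a constant. Let
  $\chi \in \Lambda$ be its $T$-weight. In a chart, it is a monomial in the
  $x_{E_i}$ times the standard volume form. The entries of $J$ have the weight
  $D:=E_1+E_2+L_{12}$, so $\chi \cdot D=6$. The $72$ classes $D$ span
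  $\Lambda \otimes \QQ$, and therefore $\chi=2H$. The form is thus homogeneous
  of degree $2H \cdot H=6$.
\end{proof}

\begin{lemma}\label{lem:tangent}
  For general $b,z \in X^1$, we have $\dim(T_bX \cap T_zX) \le 1$.
\end{lemma}

\begin{proof}
  Let $b$ and $z$ have nonzero coordinates. No conic contains the six vertices
  of a complete quadrilateral. So by Lemma~\ref{lem:chart}, $T_bX$ projects
  isomorphically onto the twelve coordinates indexed by all $E_i$ and the
  $L_{ij}$ with $i,j \le 4$. Contracting the $Q_i$ instead of the $E_i$, we see
  that $T_zX$ projects isomorphically onto the coordinates indexed by all $Q_i$
  and the $L_{ij}$ with $i,j \ge 3$.

  Let $(a_1,\dots,a_6):=(1,1,0,0,-1,-1)$. There is a cocharacter $\nu$ of $T$
  with the weights $2-a_i$ on $E_i$, $a_i+a_j$ on $L_{ij}$, and $-2-a_i$ on
  $Q_i$. We write $V=V_+ \oplus V_0 \oplus V_-$ according to their signs. Our
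  two sets of twelve coordinates consist of $L_{34}$, which has weight $0$,
  together with the coordinates of $V_+$ and of $V_-$, respectively. As
  $t \to \infty$, the tangent space at $\nu(t)b$ therefore tends to the sum of
  $V_+$ and a line in $V_0$. The tangent space at $\nu(t)^{-1}z$ tends to the sum
  of $V_-$ and a line in $V_0$. The claim follows by semicontinuity.
\end{proof}

The next lemma is where the group $G$ itself is needed.

\begin{lemma}\label{lem:fiber}
  Let $b,z,z' \in X$ satisfy $b \times z=b \times z'$, and assume that
  $(b \times z)_\ell \ne 0$ for all $\ell$. Then
  $z \times z'=\mu\, b \times z$ for some $\mu \in k$.
\end{lemma}

\begin{proof}
  We first prove this after evaluating at a general point $s \in S$. Then $N_s$
  is a rescaling of \eqref{eq:cartan}, and $b,z,z'$ lie in the corresponding
  cone over $G/P$. By the Bruhat decomposition, we can move $b$ and $z$ to
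  multiples of two coordinate vectors, indexed by $\ell$ and $m$. Since
  $N_s(b,z,\_) \ne 0$, these lines lie in a triangle $\{\ell,m,n\}$. The
  hypothesis now says that $z'_m \ne 0$ and that $z'_i=0$ for the nine other
  lines $i \ne \ell$ meeting $\ell$.

  Let $\{m,i,j\}$ be another triangle containing $m$. Then $j$ is skew to
  $\ell$. Each of the four remaining triangles containing $j$ has a side
  different from $m$ and $j$ that meets $\ell$. Hence the equation
  $\partial N_s/\partial x_j=0$ at $z'$ reduces to $z'_mz'_i=0$. So among the
  lines meeting $m$, only $\ell$ can give a nonzero coordinate of $z'$. It
  follows that $N_s(z,z',\_)$ is a multiple of the coordinate $x_n$, and hence
  of $N_s(b,z,\_)$.

  Back in the original coordinates, the rational function
  $\mu=(z \times z')_\ell/(b \times z)_\ell$ on $S$ is therefore independent of
  $\ell$. It is constant on the conics of each pencil $|H-\ell|$, so it is
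  constant.
\end{proof}

\section{Tetrahedra and lines}\label{sec:lines}

In this section and the next, $S$ is the generic cubic surface, defined over
the field $k_0$ generated over $k$ by the coefficients of $F$. It has no
Eckardt points, and the Galois invariants of $\Lambda$ are $\ZZ H$. We work
over an algebraically closed field containing $k_0$. We identify each line in
$\PP(U)$ with a Pl\"ucker vector in $\Alt{2}U$.

\begin{lemma}\label{lem:collinear}
  The Pl\"ucker vectors of the $27$ lines can be scaled such that the following
  holds. If a line $m$ meets none of them, and $y,y',y'' \in Y$ lie above the
  three points of $m \cap S$, then
  $(m \wedge \ell)_{\ell \in \LL} \in T \cdot yy'y''$.
\end{lemma}

\begin{proof}
  We scale them such that this holds for one line $m$. Let $f$ be a rational
  function on $S$ with divisor $\sum n_\ell\,\ell$. The rational functions
  $m \mapsto \prod (m \wedge \ell)^{n_\ell}$ and $m \mapsto f(m \cap S)$ on
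  $\Gr(2,U)$ have the same divisor, so their ratio is constant. Since $T$ is
  defined by the equations $x^{\dv f}=1$, the claim holds for all $m$.
\end{proof}

Let $Z=\{z_1,\dots,z_4\} \subset S$ be a general tetrahedron, and let
$y_i \in Y$ lie above $z_i$. Let $z_{ij}$ be the third point of $S$ on the edge
$z_iz_j$. The opposite edges group these six points into three pairs. We
consider the vectors $\theta_1,\theta_2,\theta_3 \in V$ with coordinates
\begin{align*}
  \theta_{1,\ell}&=(z_1 \wedge z_2 \wedge \ell)(z_3 \wedge z_4 \wedge \ell),\\
  \theta_{2,\ell}&=(z_1 \wedge z_3 \wedge \ell)(z_4 \wedge z_2 \wedge \ell),\\
  \theta_{3,\ell}&=(z_1 \wedge z_4 \wedge \ell)(z_2 \wedge z_3 \wedge \ell).
\end{align*}
Their sum is zero by the Pl\"ucker relation. As functions of $\ell$, they span
the classical pencil of tetrahedral line complexes of $Z$.

\begin{definition}
  Let $\FF$ be the variety of pairs $(Z,x)$ with $Z$ general and
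  $x \in T \cdot y_1y_2y_3y_4$, where $x$ is taken up to scalars. For
  $(Z,x) \in \FF$, let $\Pi(Z,x) \subset V$ be the span of $\theta_1/x$,
  $\theta_2/x$ and $\theta_3/x$.
\end{definition}

The variety $\FF$ is irreducible of dimension $14$.

\begin{lemma}\label{lem:line}
  The space $\Pi=\Pi(Z,x)$ has dimension $2$, and
  $\Pi \setminus \{0\} \subset X^1$.
\end{lemma}

\begin{proof}
  Given $\ell \ne m$ in $\LL$, there is an inscribed tetrahedron such that
  $\ell$ meets only the edge $z_1z_2$, and $m$ meets no edge. For this
  tetrahedron, and hence for a general one, the coordinates indexed by $\ell$
  and $m$ are linearly independent on the span of the $\theta_j$. So $\Pi$ has
  dimension $2$, and its nonzero vectors have at most one vanishing coordinate.

  By Lemma~\ref{lem:collinear}, $\theta_1/x$ is a product $yy'$ of points above
  $z_{12}$ and $z_{34}$, and similarly for $\theta_2/x$ and $\theta_3/x$. Thus
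  three distinct points of the line $\PP(\Pi)$ satisfy the quadratic equations
  of $X$.
\end{proof}

\begin{proposition}\label{prop:lines}
  The map $\FF \to \Gr(2,V)$ given by $\Pi$ is generically injective. The lines
  $\PP(\Pi)$ sweep out a dense subset of $\PP(X^1)$, and a general one avoids
  any given closed subset of codimension at least $2$.
\end{proposition}

\begin{proof}
  We first show that $\det J$ does not vanish identically on a general $\Pi$.
  Otherwise, factoring $J$ gives a smooth projective curve $\Gamma$ of degree
  $2$ over $\PP(\Pi)$, possibly disconnected, and a morphism
  $\gamma: \Gamma \to S$. It maps the fibers over the $\theta_j/x$ onto our three
  pairs of points. These pairs are disjoint, so $\gamma$ contracts no
  component.

  Near a point of $\Gamma$, we lift $\gamma$ and its conjugate to maps $y,y'$
  into $Y$. A local generator of the tautological subbundle of $\Pi$ then has
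  the form $t\,yy'$ for a rational map $t$ to $T$. The order of $t$ at our point
  is a homomorphism $\nu:\Lambda \to \ZZ$. By Lemma~\ref{lem:line} and the
  absence of Eckardt points, it vanishes on all but at most five lines. Some
  triangle avoids these lines, so $\nu(H)=0$. Each of them lies in a triangle
  avoiding the others, so $\nu=0$. Comparing the divisors of the coordinates, we
  get $\gamma_*\Gamma \cdot \ell=1$ for all $\ell$. Hence $\gamma_*\Gamma$ is a
  plane section containing all six points $z_{ij}$. This is absurd, because a
  general cubic through a given tetrahedron meets its edges in six general
  points.

  The closure of the union of the planes $\Pi$ is irreducible. It contains the
  hypersurface $\det J=0$, since $(z_{12},z_{34})$ is a general pair of points.
  It is not contained in this hypersurface, so it contains $X^1$.

  On $\Pi$, the function $\det J$ is a nonzero form of degree $9$. It vanishes
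  at the six distinct zeros of the $x_{E_i}$ on $\PP(\Pi)$, where $J$ is zero
  on $p_i^\perp$. Its remaining zeros are therefore the three points
  $\theta_j/x$. So $\Pi$ determines the six points $z_{ij}$ and their pairing.

  Each face of $Z$ is spanned by three of these points, one from each pair, and
  two faces have exactly one of them in common. The only other tetrahedron with
  this property has the faces $\langle z_{ij} \mid j \ne i\rangle$ for
  $i=1,\dots,4$. We claim that it is not inscribed in $S$. Let
  $\xi_1,\dots,\xi_4$ be the coordinates dual to the $z_i$. Adding a multiple
  of $\xi_1\xi_2\xi_3$ to $F$ changes neither $Z$ nor the $z_{ij}$. So it
  suffices to see that $\xi_1\xi_2\xi_3$ is nonzero at a vertex of the other
  tetrahedron, for general points $z_{ij}$ on the edges. This is true for
  $z_{ij}=z_i+z_j$, where $(1,1,1,-1)$ is such a vertex. Hence $\Pi$ determines
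  $Z$, and then the point $\theta_1/x$ determines $x$ up to a scalar.

  Since our lines cover a dense subset of the smooth variety $\PP(X^1)$, a
  general one is free \cite[II.3.10]{Kol96}. By Corollary~\ref{cor:factorial},
  the scheme of lines is smooth of dimension $11+6-3=14$ at such a line. So
  $\FF$ dominates a component of this scheme, and the last assertion follows
  from \cite[II.3.7]{Kol96}.
\end{proof}

\begin{proposition}\label{prop:nolinear}
  Let $b \in X^1$ be general, and then let $\Pi=\Pi(Z,x)$ be general. If a
  linear map $d:\Pi \to V$ satisfies $d(z) \in T_bX \cap T_zX$ for all
  $z \in \Pi$, then $d=0$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:tangent}, we may assume that $T_bX \cap T_zX$ has dimension
  $1$ for general $(b,z)$. The kernel of the map of vector bundles
  $T_bX \oplus T_zX \to V$ over $X^1 \times X^1$ is then a saturated reflexive
  subsheaf of rank $1$. By Corollary~\ref{cor:factorial}, it is a trivial line
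  bundle. A generator gives a morphism
  \begin{equation*}
    v: X^1 \times X^1 \to V, \qquad v(b,z) \in T_bX \cap T_zX,
  \end{equation*}
  that vanishes only in codimension at least $2$. These properties determine
  $v$ up to a constant.

  By this uniqueness, $v$ is homogeneous in $b$ and in $z$, and the two degrees
  are the same integer $m$. For the same reason, there is a character
  $\chi \in \Lambda$ with
  \begin{equation*}
    v(tb,tz)=\chi(t)\,t\,v(b,z) \quad \text{for } t \in T.
  \end{equation*}
  This character is unchanged if the coordinates are rescaled, so it is
  canonically attached to $S$. Hence it is Galois invariant, and $\chi=jH$ for
  some $j \in \ZZ$. Taking for $t$ a scalar, we obtain $2m=3j+1$. In particular,
  $m \notin \{0,1\}$.

  For general $b$, the zeros of $v(b,\_)$ have codimension at least $2$. By
  Proposition~\ref{prop:lines}, $v(b,\_)$ restricts to a nowhere vanishing map
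  of degree $m$ on $\Pi \setminus \{0\}$. So $m \ge 0$, and hence $m \ge 2$. Now
  $d=f \cdot v(b,\_)$ for a regular function $f$ on $\Pi \setminus \{0\}$ that
  is homogeneous of degree $1-m<0$. Therefore, $f=0$.
\end{proof}

\section{Pfaffians and the tangential projection}\label{sec:pfaffian}

Let $A:=\langle e_1,e_2 \rangle \oplus U$. We trivialize $\Alt{6}A$ by the
product of $e_2 \wedge e_1$ and the generator of $\Alt{4}U$. Then
$\Alt{4}A=\Alt{2}A^*$ and $\Alt{4}A^*=\Alt{2}A$. We view $\omega \in \Alt{2}A$
as a skew-symmetric form on $A^*$, and put
\begin{equation*}
  \Pf(\omega):=\tfrac16\,\omega \wedge \omega \wedge \omega, \qquad
  \omega^\#:=\tfrac12\,\omega \wedge \omega \in \Alt{2}A^*.
\end{equation*}
We have $\omega^{\#\#}=\Pf(\omega)\omega$. If $\omega$ has rank $4$, then
$\omega^\#$ is the Pl\"ucker vector of its kernel.

Let $\cB \cong \Aff^{40}_k$ be the space of pairs of linear maps $B: U \to U$
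and $C: U \to \Alt{2}U$. Such a pair defines a linear map
$M: U \to \Alt{2}A$ and a cubic form $F$ by
\begin{equation}\label{eq:M}
  M(s):=e_1 \wedge s+e_2 \wedge Bs+C(s), \qquad
  F(s):=\Pf M(s)=s \wedge Bs \wedge C(s).
\end{equation}
Suppose that $B$ has distinct eigenvalues $\lambda_i$, with eigenvectors $z_i$
satisfying $z_1 \wedge \dots \wedge z_4=1$. For $s=\sum \xi_iz_i$, we have
\begin{equation}\label{eq:sBs}
  s \wedge Bs=\sum_{i<j}(\lambda_j-\lambda_i)\,\xi_i\xi_j\; z_i \wedge z_j.
\end{equation}
So as $C$ varies, $F$ runs through all cubic forms vanishing on the tetrahedron
$Z_0:=\{z_1,\dots,z_4\}$.

From now on, let $(B,C)$ be the generic point of $\cB$, with residue field $K$.
Then $F$ defines the generic cubic surface $S$, and $Z_0$ and the $\lambda_i$
are generic over the algebraic closure of $k_0$. Moreover, $M$ is a general
element of $\Hom(U,\Alt{2}A)$ up to $\GL(A)$. Indeed, any four skew-symmetric
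forms on $A^*$ have a common isotropic plane. The pairs consisting of $M$ and
such a plane form an irreducible variety, and a general pair can be brought
into the form \eqref{eq:M}.

The vector $\theta(B) \in V$ with coordinates $\ell \wedge (\Alt{2}B)\ell$ is
given in terms of $Z_0$ by
\begin{equation}\label{eq:theta}
  \theta(B)=(\lambda_1\lambda_2+\lambda_3\lambda_4)\,\theta_1
  +(\lambda_1\lambda_3+\lambda_2\lambda_4)\,\theta_2
  +(\lambda_1\lambda_4+\lambda_2\lambda_3)\,\theta_3.
\end{equation}
We choose a general $x_0$ with $(Z_0,x_0) \in \FF$, and put
\begin{equation*}
  b:=\theta(B)/x_0 \in \Pi(Z_0,x_0).
\end{equation*}
By Proposition~\ref{prop:lines}, $b$ is a general point of $X^1$.

For $s \in S$, the form $M(s)$ has rank $4$ because
$dF_s=\langle M(\_),M(s)^\#\rangle$ is nonzero. For each $\ell \in \LL$, we
choose a basis $p,q,r_1,r_2$ of $U$ with determinant $\pm 1$ such that $p,q$
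span $\ell$. Let $f_i$ be the restriction to $\ell$ of the derivative of $F$ in
the direction $r_i$. These binary quadrics are coprime since $S$ is smooth. We
put
\begin{equation*}
  \kappa_\ell:=\frac{M(p)^\# \wedge M(q)^\#}{\Res(f_1,f_2)}
  \in \Alt{4}A^*=\Alt{2}A.
\end{equation*}
For each triangle $\tau$, we fix vectors $s_1,s_2,s_3$ representing its
vertices, and put
\begin{equation*}
  \Delta_\tau:=M(s_1)^\# \wedge M(s_2)^\# \wedge M(s_3)^\#.
\end{equation*}
The following lemma holds for every $M$ with $\Pf M=F$.

\begin{lemma}\label{lem:kappa}
  The vector $\kappa_\ell$ is independent of the choice of basis. Furthermore:
  \begin{enumerate}
  \item[(i)] We have $\sum_\ell \kappa_\ell=0$.
  \item[(ii)] If $\ell,m$ are equal or skew, then
    $M(s) \wedge \kappa_\ell \wedge \kappa_m=0$ for all $s \in U$.
  \item[(iii)] If $\ell \ne m$ lie in a triangle $\tau$, then
    $M(s) \wedge \kappa_\ell \wedge \kappa_m=\gamma_\tau\Delta_\tau h_\tau(s)$,
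    where $\gamma_\tau \ne 0$ is independent of $M$ and of the choice of
    $\ell,m \in \tau$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For arbitrary $p,q \in U$, write $M(p+tq)^\#=n_0+tn_1+t^2n_2$. The expression
  $4n_0 \wedge n_2-n_1 \wedge n_1$ is invariant under $\mathrm{SL}_2$, so it is a
  section of $\OO(2) \otimes \Alt{2}A$ on $\Gr(2,U)$. On a line of $S$, we have
  $M^{\#\#}=0$. This gives $n_1 \wedge n_1=-2n_0 \wedge n_2$, so the section has
  the value $6n_0 \wedge n_2$.

  The form $F$ defines a section of the third symmetric power $\mathcal E$ of
  the dual tautological bundle on $\Gr(2,U)$. Its zeros are the $27$ lines, and
  its Jacobian determinant at $\ell$ is the Sylvester determinant
  $\Res(f_1,f_2)$. The product of $\det\mathcal E$ and the canonical bundle is
  $\OO(2)$. So $6\kappa_\ell$ is the Grothendieck residue at $\ell$ of the above
  section. This shows that $\kappa_\ell$ is well-defined, and (i) is the residue
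  theorem for vector bundles \cite[Chapter~5, \S 4]{GH}.

  The bivector $\kappa_\ell$ is decomposable, so
  $\kappa_\ell \wedge \kappa_\ell=0$. Since $dF_q(p)=0$, the form $M(p)$
  vanishes on $\ker M(q)$, and hence on $\ker M(p)+\ker M(q)$. This implies
  $M(p) \wedge \kappa_\ell=0$ for all $p \in \ell$. The linear form in (ii)
  therefore vanishes on $\ell$ and on $m$, which proves (ii).

  For (iii), we extend $s_1,s_2,s_3$ to a basis with determinant $1$. In the dual
  coordinates, $F=c\,\eta_1\eta_2\eta_3+\eta_4 f$ for a quadratic form $f$. Then
  $dF_{s_i}=f(s_i)\eta_4$, and the resultant for the side $s_is_j$ is
  $c^2f(s_i)f(s_j)$. For decomposable $n,n',n'' \in \Alt{2}A^*$, the product of
  the elements $n \wedge n''$ and $n' \wedge n''$ of $\Alt{2}A$ is
  $(n \wedge n' \wedge n'')\,n''$. For the two sides $\ell,m$ through $s_3$, we
  obtain
  \begin{equation*}
    M(s) \wedge \kappa_\ell \wedge \kappa_m
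    =\frac{\Delta_\tau\, dF_{s_3}(s)}{c^4f(s_1)f(s_2)f(s_3)^2}
    =\frac{\Delta_\tau\, \eta_4(s)}{c^4f(s_1)f(s_2)f(s_3)}.
  \end{equation*}
  This is symmetric in the three vertices.
\end{proof}

\begin{lemma}\label{lem:delta}
  There is a constant $\gamma \ne 0$ with
  $\gamma_\tau\Delta_\tau=\gamma\,\epsilon_\tau b^\tau$ for all $\tau$.
\end{lemma}

\begin{proof}
  We keep $F$, $Z_0$ and $x_0$ fixed and vary the eigenvalues
  $\lambda=(\lambda_i)$. By \eqref{eq:sBs}, we can do this by writing the
  coefficient of $z_3 \wedge z_4$ in $C$ as a fixed linear form divided by
  $\lambda_2-\lambda_1$, and similarly for the other five coefficients.

  Under $\GL(A)$, the function $\Delta_\tau$ of $M$ transforms by the square of
  the determinant. Hence each of its monomials involves each of the indices
  $e_1,e_2,z_1,\dots,z_4$ exactly twice. So it has degree $2$ in $B$ and in $C$,
  and thus degree $0$ in $\lambda$. We claim that it has at most a simple pole
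  along $\lambda_1=\lambda_2$. A unimodular change of $e_1,e_2$ replaces $B$ by
  $B-\lambda_1$. A monomial with two factors from the coefficient of
  $z_3 \wedge z_4$ in $C$ has no other factor involving $z_3$ or $z_4$. Its two
  factors from $B-\lambda_1$ are then divisible by $\lambda_2-\lambda_1$, which
  proves the claim. Therefore,
  $\Delta_\tau\prod_{i<j}(\lambda_j-\lambda_i)$ is a form of degree $6$ in
  $\lambda$.

  Suppose that the $\lambda_i$ are distinct and that $\theta(B)_\ell=0$. Then
  some nonzero $\xi \in U^*$ vanishes on $\ell$ and on $B\ell$. For
  $s \in \ell$, contracting $s \wedge Bs \wedge C(s)=0$ with $\xi$ gives
  $s \wedge Bs \wedge \iota_\xi C(s)=0$. As $\ell$ avoids $Z_0$, we get
  \begin{equation*}
    \iota_\xi C(s)+\alpha_1s+\alpha_2Bs=0
  \end{equation*}
  for regular functions $\alpha_1,\alpha_2$ on the projective line $\ell$. These
  are constant, so $(\alpha_1,\alpha_2,\xi) \in A^*$ lies in the kernel of
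  $M(s)$ for all $s \in \ell$. Hence $\Delta_\tau=0$ for all $\tau \ni \ell$.

  By \eqref{eq:theta}, each $\theta(B)_\ell$ is a quadratic form of rank $3$ in
  $\lambda$. No two of them are proportional, by Lemma~\ref{lem:line}. Comparing
  degrees, we find constants $c_\tau$ independent of $\lambda$ with
  \begin{equation*}
    \gamma_\tau\Delta_\tau\prod_{i<j}(\lambda_j-\lambda_i)=c_\tau\,(\theta(B)/x_0)^\tau.
  \end{equation*}

  Now fix a line $\ell$. Lemma~\ref{lem:kappa} gives
  $\sum_{\tau \ni \ell}\gamma_\tau\Delta_\tau h_\tau=0$ for all $\lambda$. By
  \eqref{eq:conic}, this means
  \begin{equation*}
    \sum_{\tau \ni \ell}c_\tau\, q_{z,\ell}(h_\tau)\,h_\tau=0
    \quad \text{for all } z \in \Pi(Z_0,x_0).
  \end{equation*}
  For $z=\theta_1/x_0$, the zeros of $q_{z,\ell}$ are the planes joining $\ell$
  to $z_{12}$ and $z_{34}$. For $z=\theta_2/x_0$, they are the planes joining
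  $\ell$ to $z_{13}$ and $z_{24}$. These two binary quadrics are coprime, so
  their multiples span all binary cubics. Hence
  $\sum_{\tau \ni \ell}c_\tau h_\tau^3=0$. By the uniqueness of the relation
  \eqref{eq:cubes}, the ratio $c_\tau/\epsilon_\tau$ is the same for all
  $\tau \ni \ell$. Since the union of the lines is connected, it is independent
  of $\tau$.

  It remains to see that some $\Delta_\tau$ is nonzero. This is an open
  condition on those $M$ that define smooth surfaces, so one example suffices.
  We take
  \begin{equation*}
    M=\begin{pmatrix}0&D\\-D&0\end{pmatrix}+\eta_4M_4, \qquad
    D=\begin{pmatrix}0&\eta_3&\eta_2\\\eta_3&0&\eta_1\\\eta_2&\eta_1&0\end{pmatrix},
  \end{equation*}
  with $M_4$ general. The plane $\eta_4=0$ cuts out the triangle
  $\eta_1\eta_2\eta_3=0$. At its vertices, $M$ has rank $4$, and the three
  kernels span $A^*$. The surface is smooth along this triangle, and smooth
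  elsewhere by Bertini's theorem.
\end{proof}

We consider the intersection of four quadrics
\begin{equation*}
  W:=\{\omega \in \Alt{2}A \mid M(s) \wedge \omega \wedge \omega=0
  \text{ for all } s \in U\}.
\end{equation*}

\begin{proposition}\label{prop:pfaffian}
  The linear map
  \begin{equation*}
    \pi: V \to \Alt{2}A, \qquad x \mapsto \sum_\ell \frac{x_\ell}{b_\ell}\,\kappa_\ell,
  \end{equation*}
  has the kernel $T_bX$ and maps $X$ into $W$.
\end{proposition}

\begin{proof}
  Lemmas~\ref{lem:kappa} and \ref{lem:delta} give
  \begin{equation*}
    M(s) \wedge \pi(x) \wedge \pi(x')=\gamma\, N_s(b,x,x')
  \end{equation*}
  for all $s \in U$ and $x,x' \in V$. So $\pi(X) \subset W$, and
  $\ker\pi \subset T_bX$. Here we have equality because
  $\dim T_bX=12=27-15$.
\end{proof}

\begin{proposition}\label{prop:injective}
  Sending $(Z,x)$ to $\pi(\Pi(Z,x))$ defines a generically injective rational
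  map $\varphi: \FF \dashrightarrow \Gr(2,\Alt{2}A)$.
\end{proposition}

\begin{proof}
  Let $\Pi=\Pi(Z,x)$ be general. We have $\Pi \subset T_zX$ for all
  $z \in \Pi$. By Proposition~\ref{prop:nolinear}, there is therefore no
  nonzero linear map from $\Pi$ to $\Pi \cap T_bX$. So $\pi$ is injective on
  $\Pi$, and $\varphi$ is defined.

  By Proposition~\ref{prop:lines}, it suffices to show that $\Pi$ is the only
  plane $\Pi' \subset X$ with $\pi(\Pi')=\pi(\Pi)$. Such a plane consists of the
  vectors $z'=z+d(z)$ for a linear map $d:\Pi \to T_bX$. Then
  $b \times z'=b \times z$. For general $z \in \Pi$, all $(b \times z)_\ell$ are
  nonzero, since the coordinates of $b$ are nonzero and $X^1$ spans $V$. So
  Lemma~\ref{lem:fiber} gives
  \begin{equation*}
    z \times d(z)=z \times z'=\mu(z)\,b \times z
  \end{equation*}
  for a rational function $\mu$ on $\Pi$, homogeneous of degree $1$. As
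  $b \times z \ne 0$ for all nonzero $z \in \Pi$, this function is linear.

  The linear map $z \mapsto d(z)-\mu(z)b$ takes values in $T_bX \cap T_zX$, so
  it is zero by Proposition~\ref{prop:nolinear}. Then
  $0=z' \times z'=2\mu(z)\,b \times z$. Hence $\mu=0$ and $d=0$.
\end{proof}

Let $\cW \subset \Gr(2,\Alt{2}A)$ be the $K$-variety of pencils
$\Sigma \subset W$ on which $\Pf$ has three distinct zeros.

\begin{proposition}\label{prop:W}
  The map $\varphi$ sends a general point of $\FF$ into $\cW$. The variety
  $\cW$ is $K$-rational of dimension $14$.
\end{proposition}

\begin{proof}
  Let $\cP \subset \Gr(2,A^*)$ consist of the planes that are isotropic for all
  $M(s)$. This is a general linear section of codimension $4$, so it is smooth
  and geometrically irreducible of dimension $4$. It is classical that $\cP$ is
  rational, and the argument works over $K$: a general $a \in A^*$ lies in
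  exactly one $P \in \cP$, namely the common kernel of the linear forms
  $M(s)(a,\_)$. So intersecting $P$ with a general hyperplane of $A^*$ over $K$
  is a birational map $\cP \dashrightarrow \PP^4$.

  In $\PP(W)$, the forms of rank $2$ have dimension at most $8$. Those of rank
  $4$ have their kernel in $\cP$, so they have dimension $4+5$. By
  Lemma~\ref{lem:tangent}, the image of $\PP(X^1)$ has dimension at least $10$.
  Hence $\Pf$ does not vanish identically on $\pi(\Pi)$ for general $\Pi$.

  Consider the pencils $\Sigma \subset \Alt{2}A$ on which $\Pf$ is nonzero but has
  a multiple zero. They form a family of dimension at most $25$. The quadratic
  map $\omega \mapsto \omega^\#$ is generically injective on $\PP(\Sigma)$,
  because $\omega^{\#\#}=\Pf(\omega)\omega$. So its image spans a vector space of
  dimension at least $2$, and of dimension $3$ unless $\Sigma$ contains a form of
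  rank $2$. The pencils containing such a form have dimension $8+13=21$. The
  condition $\Sigma \subset W$ says that $M(U)$ is orthogonal to this span. For
  general $M$, the pencils under consideration that lie in $W$ therefore have
  dimension at most
  \begin{equation*}
    \max(25-12,\,21-8)=13.
  \end{equation*}
  The image of $\varphi$ has dimension $14$ by
  Proposition~\ref{prop:injective}. This proves the first assertion.

  Now let $\Pf$ have three distinct zeros on $\Sigma$. Their kernels give a
  decomposition $A^*=P_1 \oplus P_2 \oplus P_3$ that is orthogonal for all forms
  in $\Sigma$. So $\Sigma$ is a plane in the three-dimensional space
  $\bigoplus_j \Alt{2}P_j^*$, whose coordinates $t_1,t_2,t_3$ are pairwise
  independent on $\Sigma$. For suitable Pl\"ucker vectors $[P_j]$, we have
  \begin{equation*}
    \omega^\#=t_2t_3[P_1]+t_1t_3[P_2]+t_1t_2[P_3].
  \end{equation*}
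  The three coefficients are linearly independent on $\Sigma$. Hence
  $\Sigma \subset W$ if and only if $P_1,P_2,P_3 \in \cP$.

  Thus $\cW$ is a nonempty open subset of the projectivization of a vector
  bundle of rank $3$ over an open subset of $\Sym^3\cP$. Symmetric powers of
  rational varieties are rational over the ground field \cite{Mat}. So $\cW$ is
  $K$-rational of dimension $12+2$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We return to an arbitrary smooth cubic surface over a field $k$ of
characteristic $0$.

\begin{theorem}\label{thm:four}
  Let $Z_0 \in S^{[4]}(k)$ consist of four geometric points that span $\PP^3$.
  Then $\TT(Z_0)$ is $k$-rational.
\end{theorem}

\begin{proof}
  We first treat the generic pair $(S,Z_0)$ over $K=k(\cB)$, as in
  Section~\ref{sec:pfaffian}. By \eqref{eq:local}, the map
  $(Z,x) \mapsto (Z,xx_0)$ identifies a dense open subset of $\TT(Z_0)/\Gm$
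  with $\FF$ over the algebraic closure of $K$. In the coordinates
  \eqref{eq:local}, the map $\varphi$ sends $(Z,x)$ to the span of
  \begin{equation*}
    \sum_{\ell \in \LL}\frac{\theta_{j,\ell}(Z)}{\theta(B)_\ell\; x_\ell}\,\kappa_\ell
    \qquad (j=1,2,3).
  \end{equation*}
  The ratios in this formula do not depend on the scaling of the Pl\"ucker
  vectors. The span does not depend on the order or the scaling of the points of
  $Z$. The Galois group permutes the $\kappa_\ell$ as it permutes the lines.
  Hence $\varphi$ is defined over $K$.

  By Propositions~\ref{prop:injective} and \ref{prop:W},
  $\varphi:\TT(Z_0)/\Gm \dashrightarrow \cW$ is a generically injective map
  between geometrically irreducible varieties of dimension $14$. So it is
  birational. By Hilbert's Theorem~90, $\TT(Z_0)$ is birational to
  $\cW \times \Aff^1$, and hence $K$-rational.

  To specialize, let $\cB^\circ \subset \cB$ be the open subset where $B$ has
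  distinct eigenvalues and $F$ defines a smooth surface. The relative Hilbert
  scheme of four points is smooth and projective over $\cB^\circ$, and $Z_0$ is a
  section. Over the $W(\mathbf{E}_6)$-covering of $\cB^\circ$ that marks the
  lines, the line bundles attached to the classes in $\Lambda$ can be rigidified
  along $Z_0$. They then define a torsor that descends to the relative Hilbert
  scheme over $\cB^\circ$, with fibers $\TT(Z_0)$. By \cite{CTHS}, there is a
  smooth projective toric compactification $T^c$ of $T$ whose fan is invariant
  under $W(\mathbf{E}_6)$. So the varieties $\TT(Z_0) \times^T T^c$ form a smooth
  proper family over $\cB^\circ$, and its generic fiber is rational.

  By \cite[Theorem~1]{KT}, if a smooth proper family over a smooth curve in
  characteristic $0$ has a rational generic fiber, then each closed fiber is
  rational over its residue field. Specializing the $40$ coordinates one at a
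  time, we conclude that the fiber over every $k$-point of $\cB^\circ$ is
  $k$-rational.

  Finally, every pair $(S,Z_0)$ as in the theorem comes from such a point.
  Indeed, the endomorphisms of $U$ having the points of $Z_0$ as eigenvectors
  form an \'etale $k$-algebra of degree $4$. We take for $B$ a generator of this
  algebra. The equation $F(s)=s \wedge Bs \wedge C(s)$ is linear in $C$. It has a
  solution over $\kbar$ by \eqref{eq:sBs}, and hence over $k$.
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
  Let $Z_0 \in S^{[n]}(k)$ be the image of a $k$-point of $\UU$. Then $\UU$ is
  birational to $\TT(Z_0) \times \Aff^1$. For $n=4$, Lemma~\ref{lem:dense}
  allows us to assume that $Z_0$ is as in Theorem~\ref{thm:four}, so $\TT(Z_0)$
  is $k$-rational. For $n>4$, the same follows by induction from
  Proposition~\ref{prop:step}. For $n=3$, that proposition shows that
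  $\TT(Z_0) \times \PP^2$ is $k$-rational.
\end{proof}

\begin{cor}\label{cor:abel}
  Suppose that $S(k) \ne \emptyset$, and let $n \ge 3$.
  \begin{itemize}
  \item[(i)] The map $Z \mapsto [Z]$ induces a bijection from $S^{[n]}(k)/R$
    onto the set of classes of degree $n$ in $\CH_0(S)$.
  \item[(ii)] For each such class, there is a smooth $k$-rational variety with a
    smooth morphism to $S^{[n]}$ that maps its $k$-points onto the set of all
    $Z \in S^{[n]}(k)$ in this class.
  \item[(iii)] If $k$ is finitely generated over $\QQ$, then $S^{[n]}(k)$ is the
    disjoint union of finitely many such sets.
  \end{itemize}
\end{cor}

\begin{proof}
  Let $Z_0 \in S^{[n]}(k)$. The variety $\TT(Z_0) \times \PP^2$ is smooth and
  $k$-rational. Its $k$-points map onto the set of all $Z$ with
  $\Phi([Z]-[Z_0])=0$, which contains the rational equivalence class of $Z_0$.
  The morphism to $S^{[n]}$ extends to a smooth projective compactification, on
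  which $R$-equivalence is trivial \cite[\S 4]{CTS77}. So this set is contained
  in the $R$-equivalence class of $Z_0$. Since $R$-equivalent subschemes are
  rationally equivalent, all three sets coincide.

  For (i) and (ii), it remains to show that every class $c$ of degree $n$ is
  represented by a subscheme; compare \cite{CT20}. Let $p \in S(k)$. By
  Riemann--Roch on a smooth curve through $p$ and the support of a cycle
  representing $c$, the class $c+m[p]$ is represented by a subscheme for large
  $m$. In the proof of Proposition~\ref{prop:step}, the base point can be chosen
  rationally equivalent to $p$, by Lemma~\ref{lem:dense}. That lemma and the
  birational maps constructed there then allow us to remove $[p]$ from the class
  $m$ times.

  Under the assumption of (iii), a torsor under a torus over a proper variety
  has only finitely many isomorphism classes of fibers over $k$-points
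  \cite[\S 2.7]{CTS87}. This proves (iii).
\end{proof}

\end{document}
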